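\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\O{\mathcal O}
\def\Om{\Omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Invariant distances on $\C$-convexifiable domains]
{Invariant distances on locally $\C$-convexifiable domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A25, 32F17, 32F45}

\keywords{Kobayashi and Bergman distances, $\C$-convex and
$\C$-convexifiable domains}

\begin{document}

\begin{abstract} We give a short proof of Nikolov's logarithmic bounds for
the Kobayashi and Bergman distances of bounded locally $\C$-convexifiable
domains.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $d_D$ be the distance to the boundary of a bounded domain
$D\subset\C^n.$ A question of K.~Diederich and T.~Ohsawa \cite[p.~182]{DO} is
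whether, for smooth pseudoconvex $D,$ the Bergman distance from a fixed point
to $w$ grows at least like $-\log d_D(w).$ Z.~B\l ocki \cite{Blo} proved this
up to a factor $\log\log(1/d_D(w))$ (see \cite{CX} for recent extensions) and
pointed out the full bound for locally convexifiable domains. N.~Nikolov
\cite[Proposition 4]{Nik} obtained the full bound, for the Kobayashi distance
as well, on locally $\C$-convexifiable domains, together with upper bounds of
the same order. The aim of this note is a simpler proof of his result. The
later estimates in \cite{NT1,NT2} are sharper, but assume smoothness and
finite type.

A domain is $\C$-convex if its non-empty intersections with complex lines are
connected and simply connected. We call $D$ locally ($\C$-)convexifiable if
each $a\in\partial D$ has a neighborhood $U_a$ carrying an injective
holomorphic map $F_a:U_a\to\C^n$ for which $\Om_a=F_a(D\cap U_a)$ is
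($\C$-)convex.

We write $\D$ for the unit disc and $\B(x,r)$ for Euclidean balls. The
Carath\'eodory, Kobayashi and Bergman metrics are
\begin{align*}
\gamma_D(z;X)&=\sup\{|f'(z)X|:f\in\O(D,\D),\ f(z)=0\},\\
\kappa_D(z;X)&=\inf\{|\alpha|:\varphi\in\O(\D,D),\ \varphi(0)=z,\
\alpha\varphi'(0)=X\},\\
\beta_D(z;X)&=M_D(z;X)/\sqrt{K_D(z)}.
\end{align*}
Here $K_D(z)$ is the supremum of $|f(z)|^2$ over the unit ball of $L^2_h(D),$
and $M_D(z;X)$ is the supremum of $|f'(z)X|$ over those $f$ in this ball that
vanish at $z.$ The three metrics are biholomorphically invariant. Throughout,
$(S,s)$ stands for $(\kappa,k)$ or $(\beta,b),$ where the distance $s_D$ is the
integrated form of $S_D.$ One has (cf. \cite{JP})
\begin{equation}\label{basic}
\frac{\|X\|}{\diam D}\le\gamma_D(z;X)\le S_D(z;X),\qquad
\kappa_D(z;X)\le\frac{\|X\|}{d_D(z)}.
\end{equation}
The signs $\lesssim,$ $\gtrsim$ and $\asymp$ hide positive factors that do not
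depend on the variable points and vectors.

Three standard facts will be needed. In the first two, $\Om$ is a $\C$-convex
domain (see \cite[Theorems 2.3.9(ii) and 2.3.6]{APS}).
\smallskip

\noindent(A) Every point outside $\Om$ lies on a complex hyperplane which
misses $\Om.$
\smallskip

\noindent(B) If $\ell\neq0$ is a linear form, then $\ell(\Om)$ is simply
connected. So, for $x\in\Om$ and $y\in\C\setminus\ell(\Om),$ the Koebe $1/4$
theorem shows that a conformal map $g:\ell(\Om)\to\D$ with $g(\ell(x))=0$
satisfies $|g'(\ell(x))|\ge1/(4|\ell(x)-y|).$ Testing $\gamma_\Om$ with
$g\circ\ell,$ we get
\begin{equation}\label{koebe}
|\ell(X)|\le4|\ell(x)-y|\,\gamma_\Om(x;X).
\end{equation}

\noindent(C) If $D$ is a bounded pseudoconvex domain and $V\Subset U$ are open
sets, then $S_D\asymp S_{D\cap U}$ on $(D\cap V)\times\C^n$ (see
\cite[Propositions 6.3.5 and 7.2.9]{JP}).\footnote{We recall why. By the
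Schwarz lemma, every $\varphi\in\O(\D,D)$ with $\varphi(0)\in V$ maps a fixed
smaller disc into $U;$ this settles $\kappa.$ For $\beta,$ fix $\chi\in
C_0^\infty(U)$ equal to $1$ near $\overline V.$ Given $w\in D\cap V$ and $f\in
L^2_h(D\cap U),$ solve $\bar\partial u=f\bar\partial\chi$ on $D$ by
H\"ormander's estimate \cite[Theorem 4.4.2]{Hor} with the weight
$(2n+2)\log\|\cdot-w\|.$ Then $\chi f-u\in L^2_h(D)$ has the same $1$-jet at
$w$ as $f,$ and its norm is $\lesssim\|f\|.$ Hence $K_D\asymp K_{D\cap U}$ and
$M_D\asymp M_{D\cap U}$ over $D\cap V.$}
\smallskip

The first proposition serves only to transfer the upper bound from $k_D$ to
$b_D.$ It is contained in \cite[Proposition 1, Theorem 12]{NPZ}, where the
proof relies on the so-called minimal basis. We prove it directly, by
maximizing a determinant.

\begin{proposition}\label{met} There is a constant $C_n$ such that
$\beta_\Om\le C_n\gamma_\Om$ for every $\C$-convex domain $\Om\subset\C^n$
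without complex lines.
\end{proposition}

Here is the main result, in a form slightly stronger than
\cite[Proposition 4]{Nik}.

\begin{proposition}\label{main} Let $D\subset\C^n$ be a bounded locally
$\C$-convexifiable domain, and let $s_D=k_D$ or $s_D=b_D.$
\smallskip

\noindent{\rm(i)} There is $c>0$ such that
$$s_D(z,w)\ge c\left|\log\frac{d_D(z)}{d_D(w)}\right|,\quad z,w\in D.$$
In particular, $s_D(z,w)\ge-c\log d_D(w)-c_K$ for $z$ in a compact set
$K\subset D$ and $w\in D.$
\smallskip

\noindent{\rm(ii)} Assume also that $D$ is locally convexifiable or
$C^1$-smooth. Then there is $C>0$ and, for each compact set $K\subset D,$ a
constant $C_K$ such that\footnote{In \cite{Nik} the two constants are printed
as $c'_K$ and $1/c'_K.$ That form follows from (ii), with $c'_K$ large, when
$\sup d_D<1.$ In general the constants must be read as independent: for
$k_\D$ and $K=\{z\},$ letting $|w|\to1$ forces $c'_K\ge1/2,$ and then $w=0$
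would give $k_\D(z,0)\le2.$}
$$s_D(z,w)\le-C\log d_D(w)+C_K,\quad z\in K,\ w\in D.$$
\end{proposition}

\noindent\textsc{Remark.} (a) In \cite{Nik} the lower bound is first proved for
distances in each chart. An almost minimizing curve is then cut into pieces
lying in single charts, each piece causes an additive error, and the number of
pieces has to be controlled. We show instead that $\log d_D$ has bounded
derivative with respect to $S_D.$ This is a pointwise statement, so there is
nothing to glue, and no additive error appears.
\smallskip

\noindent(b) The upper bound in \cite{Nik} uses \cite[Theorem 12]{NPZ} and, in
the smooth case, the estimate of the Lempert function of $C^{1+\eps}$-smooth
domains from \cite{NPT}. Neither is used here. Both cases of (ii) are handled
by integrating along one segment, for which $C^1$-smoothness is enough.
\smallskip

\noindent(c) Several devices are borrowed. The combination of (A), (B) and the
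Koebe theorem, and the idea of bounding $K_\Om$ by a product of planar
domains, come from \cite{NPZ}. Maximizing a determinant is the classical proof
of Auerbach's lemma; polydiscs of extremal volume appear in a related context
in \cite{NT3}. Integrating a bound for the normal component is familiar from
the strictly pseudoconvex case \cite{BB}, and (i) is an analogue of the
Gehring--Palka inequality for the quasi-hyperbolic distance \cite{GP}.

\section{Proofs}

\noindent{\it Proof of Proposition \ref{met}.} We may work at the point
$0\in\Om.$ Let $A$ be the set of linear forms $\ell$ with $1\notin\ell(\Om).$
It is compact, because $\Om$ is an open neighborhood of $0.$ By (A),
\begin{equation}\label{dual}
\Om=\{\zeta\in\C^n:\ell(\zeta)\neq1\text{ for all }\ell\in A\}.
\end{equation}
The common kernel of the forms in $A$ thus lies in $\Om,$ so it is trivial.
Hence the maximum of $|\det(\ell_1,\dots,\ell_n)|$ over $\ell_j\in A$ is
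positive. Take maximizing forms as new coordinates, so that
$\ell_j(\zeta)=\zeta_j.$

If $\ell=\sum a_k\zeta_k\in A,$ then replacing $\ell_j$ by $\ell$ multiplies the
determinant by $a_j.$ Therefore $|a_j|\le1$ for all $j,$ and \eqref{dual} shows
that $\Om$ contains the fixed domain $P=\{\sum|\zeta_j|<1\}.$ By the Cauchy
estimates on $P$ and by \eqref{koebe} with $x=0,$ $y=1,$
$$M_\Om(0;X)\le M_P(0;X)\le c_n\max_j|X_j|\le4c_n\gamma_\Om(0;X).$$

It remains to bound $K_\Om(0)$ from below. By (B), there are conformal maps
$g_j:\ell_j(\Om)\to\D$ with $|g_j'(0)|\ge1/4.$ Since
$\Om\subset\prod\ell_j(\Om),$ the function $f(\zeta)=\prod g_j'(\zeta_j)$
satisfies $\int_\Om|f|^2\le\pi^n.$ As $|f(0)|\ge4^{-n},$ we get
$K_\Om(0)\ge(16\pi)^{-n}.$\qed
\smallskip

\noindent{\it Proof of Proposition \ref{main}.} By (A), the domains $\Om_a$ are
pseudoconvex. So $D$ is locally pseudoconvex, hence pseudoconvex, and (C)
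applies. Cover $\partial D$ by finitely many balls $V_a\Subset U_a,$ and choose
$r>0$ such that the closure of $\B(w,d_D(w))$ lies in one of them whenever
$w\in D$ and $d_D(w)<r.$
\smallskip

(i) Let $w\in D,$ let $p\in\partial D$ be any nearest point to $w,$ and put
$d=d_D(w),$ $\nu=(w-p)/d.$ We claim that
\begin{equation}\label{normal}
|\langle X,\nu\rangle|\lesssim d\,S_D(w;X),\quad X\in\C^n.
\end{equation}
For $d\ge r$ this follows from \eqref{basic}. Let $d<r,$ and choose $V_a$
containing the closure of $\B(w,d).$ Since $F_a(p)\notin\Om_a,$ (A) gives a
linear form $\ell\neq0$ such that
$$h=\ell\circ(F_a-F_a(p))$$
has no zeros in $D\cap U_a.$ The smooth complex hypersurface $\{h=0\}$ passes
through $p$ and misses $\B(w,d),$ so it is tangent at $p$ to the boundary of
this ball. Thus $\ker h'(p)=\nu^\perp,$ and we may rescale $\ell$ so that
$h'(p)X=\langle X,\nu\rangle.$ Then $\|\ell\|\le\|F_a'(p)^{-1}\|\lesssim1,$ so
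the first and second derivatives of $h$ on $V_a$ are bounded independently of
$w$ and $p.$ Consequently
$$|h(w)|\lesssim d,\qquad|\langle X,\nu\rangle-h'(w)X|\lesssim d\,\|X\|.$$
On the other hand, \eqref{koebe} for $\Om_a,$ with $x=F_a(w)$ and
$y=\ell(F_a(p)),$ reads
$$|h'(w)X|\le4|h(w)|\,\gamma_{D\cap U_a}(w;X).$$
Both $\|X\|$ and $\gamma_{D\cap U_a}(w;X)$ are $\lesssim S_D(w;X),$ by
\eqref{basic} and (C). This proves \eqref{normal}.

Now let $\sigma:[0,1]\to D$ be a smooth curve. The function $u=d_D\circ\sigma$
is positive and Lipschitz. Let it be differentiable at $t\in(0,1),$ and take
$p$ and $\nu$ as above for the point $\sigma(t).$ The function
$\|\sigma-p\|-u$ is non-negative and vanishes at $t,$ whence
$u'(t)=\operatorname{Re}\langle\sigma'(t),\nu\rangle.$ So \eqref{normal} gives
$|(\log u)'|\lesssim S_D(\sigma;\sigma')$ almost everywhere. Integrating and
taking the infimum over the curves joining two given points, we obtain (i).
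\smallskip

(ii) By Liouville's theorem, $\Om_a$ contains no complex line. Hence (C),
Proposition \ref{met} and \eqref{basic} give, over $D\cap V_a,$
$$\beta_D\lesssim\beta_{D\cap U_a}\lesssim\gamma_{D\cap U_a}\le
\kappa_{D\cap U_a}\lesssim\kappa_D.$$
On the compact set $\{d_D\ge r\}$ we have
$\beta_D\lesssim\|X\|\lesssim\kappa_D.$ So $b_D\lesssim k_D,$ and it suffices
to estimate $k_D.$ By compactness, we may also restrict $w$ to a small
neighborhood of a fixed $a\in\partial D.$

In the locally convexifiable case let $F=F_a$ be a chart with $\Om=\Om_a$
convex. In the smooth case let $F=\mathrm{id}$ and $\Om=D.$ In both cases
there are $v\in\C^n$ and $\eps>0$ such that
$$\B(x+tv,\eps t)\subset\Om,\quad x\in\Om\cap\B(F(a),\eps),\ 0<t\le1.$$
Indeed, for convex $\Om$ it is enough that $\B(F(a)+v,2\eps)\subset\Om,$ and
for smooth $\Om$ one takes a short inner normal vector $v$ at $a$ and a small
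$\eps.$ It follows that
$$d_\Om(x+tv)\ge\max\{\eps t,\,d_\Om(x)-t\|v\|\}\gtrsim t+d_\Om(x),$$
and the last inequality in \eqref{basic} yields
$$k_\Om(x,x+v)\le\int_0^1\frac{\|v\|\,dt}{d_\Om(x+tv)}
\lesssim\log\left(1+\frac1{d_\Om(x)}\right).$$

Take $x=F(w)$ with $w\in D$ near $a.$ Then $d_\Om(x)\gtrsim d_D(w),$ because
near $F(a)$ the map $F^{-1}$ is Lipschitz and sends $\partial\Om$ into
$\partial D.$ The points $x+v$ are bounded and satisfy $d_\Om(x+v)\ge\eps,$ so
$w^*=F^{-1}(x+v)$ stays in a compact subset of $D.$ Since $F^{-1}$ maps $\Om$
holomorphically into $D,$ we conclude that, for $z\in K,$
$$k_D(z,w)\le k_D(z,w^*)+k_\Om(x+v,x)\le C_K-C\log d_D(w).\qed$$

\end{document}
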